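\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Sharpness of the stability criterion for long-time Gibbsianness\\ of finite-alphabet models on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider homogeneous Markov chains on a Cayley tree, with a finite alphabet and an arbitrary positive symmetric interaction, under independent symmetric spin flips. Bergmann, K\"ulske and Schubert proved that the time-evolved measure is quasilocally Gibbs at large times if its boundary law is a linearly stable fixed point of the tree recursion. They conjectured that this is optimal in the absence of neutral eigenvalues.

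We prove the conjecture in a strong form: for every unstable hyperbolic fixed point, all configurations are bad at all large times. We then remove the hyperbolicity assumption. One unstable direction always makes almost every configuration bad, although a good configuration can survive. Moreover, linear stability is necessary and sufficient for recovery also at the threshold, except when the neutral space is spanned by a $\pm1$-valued function, which then maps the chain to a critical Ising model. In that exceptional class both behaviors occur.
\end{abstract}

\noindent\textbf{Keywords:} Gibbs measures, quasilocality, dynamical Gibbs-non-Gibbs transition, trees, boundary laws, Potts model.\\
\textbf{MSC2020 subject classifications:} 82B26 (primary); 60K35 (secondary).

\section{Introduction}

A Gibbs measure can lose quasilocality under a dynamics as simple as independent spin flips. This was discovered for the lattice Ising model in \cite{EFHR}. On trees the outcome depends on the initial phase. At large times the plus state of the low-temperature Ising model is Gibbs again, while for the intermediate state every configuration is \emph{bad}, that is, an essential discontinuity of the conditional probabilities \cite{EEIK}. Bad sets of full measure were found for the soft-core Widom--Rowlinson model, under a dynamics that keeps the holes fixed, in \cite{BKK}.

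The closest earlier work is that of Bergmann, K\"ulske and Schubert \cite{BKS}. It treats a general nearest-neighbor model with $q$ spin values on the tree with $d+1$ neighbors. Its homogeneous Markov chains $\mu^l$ correspond to the fixed points $l$ of a map $f$ on the simplex. Theorem 1 of \cite{BKS} states that the time-evolved measure $\mu^l_t$ is quasilocally Gibbs at all large times if $l$ is \emph{$f$-stable}, meaning that $Df(l)$ has spectral radius below one. The authors conjecture that this condition is optimal when eigenvalues of modulus one are excluded, and they suggest that one unstable direction may suffice to make all configurations bad. They prove the latter for the three-state Potts model with $d=2$ and $e^\beta>4$. We address both questions for all $q$, $d$ and interactions.

\medskip
{\bf Result 1 (Total badness for unstable hyperbolic fixed points).} If $Df(l)$ has an eigenvalue of modulus above one and none of modulus one, then all configurations are bad at large times. The discontinuities have the largest possible order in $t$ (Theorem \ref{thm:total}).

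\medskip
{\bf Result 2 (One unstable direction gives almost sure badness).} If neutral eigenvalues accompany the unstable one, then $\mu_t^l$-almost every configuration is still bad at large times (Theorem \ref{thm:as}). Here ``almost every'' cannot be replaced by ``every'' (Proposition \ref{prop:example}).

\medskip
{\bf Result 3 (Recovery is equivalent to $f$-stability).} Recovery also fails when the spectral radius equals one, unless $l$ is \emph{Ising-critical} in the sense of Definition \ref{def:ic} (Theorem \ref{thm:iff}). We do not classify the Ising-critical fixed points completely, but we show that some of them recover and some do not (Proposition \ref{prop:ic}).

\medskip
{\bf Novelties and earlier ideas.} The two-layer picture comes from \cite{EFHR}, and we use the message recursion of \cite{EEIK,BKS}. These two papers prove total badness by driving the messages to two different attractors, which requires the global phase portrait of $f$. Our proofs work instead with the convex hull of all messages that a conditioning can produce. In Section \ref{sec:as} we use the norm ratio that increases along Boyd's power method \cite{Boyd}. Its local maxima were related to stable points of tree recursions by Galanis, \v Stefankovi\v c and Vigoda \cite{GSV}. The cone and record-time arguments in Section \ref{sec:crit} are standard devices of hyperbolic dynamics. The same second-eigenvalue threshold governs the robust phase transitions of Pemantle and Steif \cite{PS}.

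\section{Model and main results}

\subsection{Tree-indexed Markov chains and time evolution}

{\bf The initial measure.} Let $V$ be the Cayley tree of order $d\ge2$ with root $o$. Let $L_n$ be the set of vertices at distance $n$ from $o$, and $\Lambda_n=L_0\cup\dots\cup L_{n-1}$. For $x\neq o$, let $T_x$ consist of $x$ and its descendants. Put $S=\{1,\dots,q\}$ with $q\ge2$ and $\Omega=S^V$, with coordinate maps $\sigma_x$. Products and powers of vectors in $\R^S$ are taken componentwise.

Let $Q:S\times S\to(0,\infty)$ be symmetric, and let $l$ be a fixed point of $f(v)=(Qv)^d/\|(Qv)^d\|_1$ on the simplex of probability vectors. The associated Gibbs measure $\mu^l$ is the tree-indexed Markov chain with transition matrix and single-site law
\[
M(i,j)=\frac{Q(i,j)l(j)}{(Ql)(i)},\qquad \pi(i)\propto l(i)(Ql)(i),
\]
see \cite[Chapter 12]{Ge}. We equip $\R^S$ with $\langle u,v\rangle=\pi(uv)$ and the corresponding norm $\|\cdot\|$, and set
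\[
H=\{v\in\R^S:\pi(v)=0\},\qquad A=dM|_H .
\]
Since $M$ is reversible, $A$ is self-adjoint. It is conjugate to $Df(l)$, as we check in Section \ref{sec:total}. Thus $l$ is $f$-stable exactly when $\|A\|<1$.

\medskip
{\bf The dynamics.} Let $\tau_t=e^{-qt/(q-1)}$ and $P_t(i,k)=(1-\tau_t)/q+\tau_t\delta_{ik}$. Draw $\omega$ from $\mu^l$ and then draw each $\eta_x$ independently from $P_t(\omega_x,\cdot)$. The law of $\eta$ is $\mu_t^l$. For $n\ge1$ define
\[
\osc^t_n(\eta)=\max_{k\in S}\sup_{\substack{\xi^1,\xi^2\in\Omega\\ \Lambda_n\subset\Delta\Subset V}}
\Big|\mu^l_t\big(\sigma_o=k\,\big|\,\eta_{\Lambda_n\setminus o}\xi^1_{\Delta\setminus\Lambda_n}\big)-\mu^l_t\big(\sigma_o=k\,\big|\,\eta_{\Lambda_n\setminus o}\xi^2_{\Delta\setminus\Lambda_n}\big)\Big| .
\]
This quantity is non-increasing in $n$ and depends only on $\eta_{\Lambda_n}$.

\begin{definition}
A configuration $\eta$ is \underline{good} if $\osc_n^t(\eta)\to0$ for every choice of the root, and \underline{bad} otherwise. The measure $\mu^l_t$ is \underline{quasilocally Gibbs} if it has no bad configuration.
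\end{definition}

This agrees with \cite[Definition 1]{BKS}, since the supremum there is monotone in the volume and may therefore be tested along balls.

\subsection{Loss without recovery for all unstable initial states}

\begin{theorem}[Total badness]\label{thm:total}
Suppose that $Df(l)$ has an eigenvalue of modulus greater than one and no eigenvalue of modulus one. Then there are $c>0$ and $t_B<\infty$ such that
\[
c\,\tau_t\le\osc_n^t(\eta)\le\tau_t\qquad\text{for all }t\ge t_B,\ n\ge1,\ \eta\in\Omega .
\]
In particular, all configurations are bad for $t\ge t_B$.
\end{theorem}

Unlike in \cite[Theorem 2]{BKS}, the selecting configurations $\xi^1,\xi^2$ may depend on $\eta$. The next result allows neutral eigenvalues.

\begin{theorem}[Almost sure badness]\label{thm:as}
Suppose that $l$ is not a local maximum of $v\mapsto\|Qv\|_{d+1}/\|v\|_{(d+1)/d}$ on the simplex. Then for all sufficiently large $t$, $\mu^l_t$-almost every configuration is bad. The hypothesis holds in each of the following cases:
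\begin{enumerate}
\item[a)] $Df(l)$ has an eigenvalue of modulus greater than one;
\item[b)] there is $v\in H$ with $Av=v$ and $\pi(v^3)\ne0$.
\end{enumerate}
\end{theorem}

\begin{proposition}[An unstable direction without total badness]\label{prop:example}
For $q=4$ and $d=3$ there are $Q$ and $l$ such that $Df(l)$ has the eigenvalues $0$, $1$ and some $\lambda>1$, and a constant configuration is good for $\mu^l_t$ at all large times.
\end{proposition}

\subsection{Recovery holds only for $f$-stable initial states}

\begin{definition}\label{def:ic}
The fixed point $l$ is \underline{Ising-critical} if $\|A\|=1$ and $\ker(A^2-I)$ is spanned by a single function $v:S\to\{-1,1\}$.
\end{definition}

In this case $Mv=\pm v/d$. Hence $(v(\sigma_x))_{x\in V}$ is the zero-field Ising ferromagnet or antiferromagnet at its critical temperature.

\begin{theorem}[Sharpness of recovery]\label{thm:iff}
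If $l$ is not Ising-critical, the following are equivalent:
\begin{enumerate}
\item[a)] $l$ is $f$-stable;
\item[b)] $\mu^l_t$ is quasilocally Gibbs for all sufficiently large $t$;
\item[c)] $\mu^l_t$ is quasilocally Gibbs for an unbounded set of times $t$.
\end{enumerate}
\end{theorem}

The implication a) $\Rightarrow$ b) is \cite[Theorem 1]{BKS}. The exception cannot be dropped.

\begin{proposition}[Ising-critical fixed points]\label{prop:ic}\
\begin{enumerate}
\item[a)] If $l$ is Ising-critical and $Q$ has rank two, then $\mu_t^l$ is quasilocally Gibbs for all $t>0$.
\item[b)] For $q=3$ and $d=2$ there is an Ising-critical example in which $\mu^l_t$ has a bad configuration at all large times.
\end{enumerate}
\end{proposition}

For the Potts model, whose fixed points are described in \cite{KRK}, we obtain the following.

\begin{corollary}[Potts model]\label{cor:potts}
Let $q\ge3$, $d\ge2$ and $Q(i,j)=\theta^{\delta_{ij}}$ with $\theta>1$. Let $l$ be a fixed point which is not $f$-stable. Then almost every configuration is bad at large times. Unless $\theta$ belongs to a finite set depending on $q$ and $d$, every configuration is bad at large times. For $q=3$, $d=2$, this set can be taken to be $\{1+2\sqrt2,4\}$. A non-constant fixed point whose largest entry occurs at least twice is never $f$-stable.
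\end{corollary}

This includes the saddles for $q=3$, $d=2$ and $1+2\sqrt2<\theta<4$, for which \cite{BKS} gives numerical evidence. The two propositions and the corollary are proved in Appendices A--C.

\section{Proof of Theorem \ref{thm:total} (total badness) via convex sets of messages}\label{sec:total}

\subsection*{Boundary messages and their convex hull}

Let $\X=\{u\in[0,\infty)^S:\pi(u)=1\}$ and write $[u]=u/\pi(u)$. Interiors are taken in the affine space $1+H$. For $t>0$ the column $P_t(\cdot,k)$ is proportional to $e^{\eps 1_k}$, where $1_k$ is the indicator of $k$ and $\eps=\eps(t)\downarrow0$ as $t\to\infty$. Define
\[
F(u_1,\dots,u_d)=\Big[\prod_{j=1}^dMu_j\Big],\qquad G_t^{[k]}=\big[e^{\eps1_k}F\big],\qquad R(u_1,\dots,u_{d+1})=\Big[\prod_{j=1}^{d+1}Mu_j\Big].
\]
For $u\in\X$ the entries of $Mu$ are bounded away from $0$ and $\infty$. These maps are therefore smooth, and their values are bounded away from the boundary of $\X$.

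Since $(Q(lu))^d=(Ql)^d(Mu)^d\propto l(Mu)^d$, the substitution $v\propto lu$ turns $f$ into $u\mapsto F(u,\dots,u)$. We denote this map by $f$ as well. The fixed point $l$ becomes the constant vector $1$, and $Df(1)=A$.

Given $\eta$ and a finite set $\Delta$, the \emph{message} $u_x\in\X$ at $x\ne o$ is the normalized likelihood of $\eta_{\Delta\cap T_x}$ as a function of $\omega_x$. It equals $1$ if $\Delta\cap T_x=\emptyset$. By the Markov property, $u_x$ is obtained from the messages at the children of $x$ by applying $G_t^{[\eta_x]}$ if $x\in\Delta$, and $F$ if $x\notin\Delta$. The conditional law of $\omega_o$ given $\eta_{\Delta\setminus o}$ has density $R((u_x)_{x\in L_1})$ with respect to $\pi$. Hence
\begin{equation}\label{eq:root}
\mu_t^l(\sigma_o=k\mid\eta_{\Delta\setminus o})=\frac{1-\tau_t}q+\tau_t\,\pi(k)\,R\big((u_x)_{x\in L_1}\big)(k).
\end{equation}

Let $C_t$ be the closed convex hull of all messages, as $\eta$ and $\Delta$ vary. For $\mathbf u\in\X^{L_n}$, let $R_n^\eta(\mathbf u)$ be the result of placing $\mathbf u$ on $L_n$, applying the maps $G_t^{[\eta_x]}$ in $\Lambda_n\setminus o$, and applying $R$ at the root.

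As a function of any one argument, each of the maps above, and each composition of them along a tree, is a normalized positive linear map. It thus sends segments into segments. Treating one argument at a time gives the following \emph{hull property}: the image of a product of convex hulls lies in the convex hull of the image of the product.

\begin{lemma}\label{lem:hull}
Let $t>0$.
\begin{enumerate}
\item[a)] For $t'\ge t$ and $k\in S$ we have $G_{t'}^{[k]}(C_t^d)\subset C_t$ and $C_{t'}\subset C_t$.
\item[b)] $F(C_t^d)$ lies in the interior of $C_t$. In particular, $1$ is an interior point of $C_t$.
\item[c)] $\displaystyle\osc_n^t(\eta)=\tau_t\max_{k\in S}\ \max_{\mathbf u,\mathbf u'\in C_t^{L_n}}\pi(k)\big|R_n^\eta(\mathbf u)(k)-R_n^\eta(\mathbf u')(k)\big|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of messages is invariant under $F$ and the $G_t^{[k]}$. By the hull property so is $C_t$. Since $P_{t'}=P_tP_{t'-t}$, each value of $G_{t'}^{[k]}$ is a convex combination of the corresponding values of the $G_t^{[j]}$. Together with $1\in C_t$, this gives a).

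Let $u\in F(C_t^d)$. The $q$ points $[P_t(\cdot,k)u]$ lie in $C_t$, and they are linearly independent because $P_t$ is invertible. Since $u=\sum_kP_t(\cdot,k)u$, the point $u$ is a convex combination of them with positive weights. This gives b).

By the hull property and continuity, the right-hand side of c) equals the supremum over tuples of actual messages. These can be prescribed independently in the disjoint subtrees $T_x$, $x\in L_n$. Two tuples may use different volumes $\Delta^1,\Delta^2$. However, a conditional probability given the spins in $\Delta^i\setminus o$ is an average of conditional probabilities given the spins in $(\Delta^1\cup\Delta^2)\setminus o$. So requiring a common volume does not change the supremum, and c) follows from \eqref{eq:root}.
\end{proof}

\subsection*{Persistence of width in the unstable directions}

Under the hypothesis of Theorem \ref{thm:total} there are $\gamma\in(0,\frac12]$ and an $A$-invariant orthogonal splitting $H=H^u\oplus H^s$, with $H^u\ne\{0\}$, such that
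\[
\|Av\|\ge(1+2\gamma)\|v\|\ \text{ on }H^u,\qquad \|Av\|\le(1-2\gamma)\|v\|\ \text{ on }H^s .
\]
By Taylor's formula there is $c_0$ such that, for $\eps\le1$ and $1+w_j\in\X$,
\begin{equation}\label{eq:taylor}
\Big\|G_t^{[k]}(1+w_1,\dots,1+w_d)-1-\frac1d\sum_jAw_j\Big\|\le c_0\big(\max_j\|w_j\|^2+\eps\big).
\end{equation}
We choose $c_0$ so that the same bound, without the term $\eps$, holds for $F$ and for $R$. For $R$ the sum has $d+1$ terms. Put $r_0=\gamma/(4c_0)$.

\begin{definition}
A compact convex set $K\subset\X$ is \underline{$r$-wide} if for each $a\in H^u$ with $\|a\|\le r$ there is $b\in H^s$ with $\|b\|\le r$ and $1+a+b\in K$.
\end{definition}

\begin{proposition}\label{prop:wide}
Let $0<r\le r_0$ and let $K_1,\dots,K_d$ be $r$-wide. Let $G=F$, or let $G=G_t^{[k]}$ with $\eps\le\min\{1,\gamma r/(2c_0)\}$. Then $\conv G(K_1\times\dots\times K_d)$ is $r'$-wide for every $r'\in[r,(1+\gamma)r]$.
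\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:total}]
The upper bound follows from \eqref{eq:root}. By Lemma \ref{lem:hull} b), $C_t$ is $r$-wide for some $r\in(0,r_0]$ and contains $\conv F(C_t^d)$. Applying Proposition \ref{prop:wide} finitely often with $G=F$, we find that $C_t$ is $r_0$-wide for every $t>0$.

Now let $t$ be so large that $\eps\le\min\{1,\gamma r_0/(2c_0)\}$, and fix $\eta$ and $n$. Put $K_x=C_t$ for $x\in L_n$. For $x\in\Lambda_n\setminus o$ put $K_x=\conv G_t^{[\eta_x]}(\prod_yK_y)$, where $y$ runs over the children of $x$. By Proposition \ref{prop:wide}, all these sets are $r_0$-wide.

Fix a unit vector $e\in H^u$. For each sign and each $x\in L_1$, choose a point $1\pm r_0e+b_x^\pm\in K_x$ with $b_x^\pm\in H^s$ and $\|b_x^\pm\|\le r_0$. By \eqref{eq:taylor} for $R$, the $H^u$-components of the two resulting values of $R-1$ are within $\gamma r_0$ of $\pm\frac{d+1}dr_0Ae$. The two values are thus at distance at least $2r_0$, and so they differ by at least $2r_0$ in some coordinate. By the hull property both lie in $\conv R_n^\eta(C_t^{L_n})$. Lemma \ref{lem:hull} c) gives the lower bound with $c=2r_0\min_k\pi(k)$.
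\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wide}]
Let $K'$ be the set of $a\in H^u$ such that $1+a+b\in\conv G(K_1\times\dots\times K_d)$ for some $b\in H^s$ with $\|b\|\le r$. This set is compact and convex.

Let $e'\in H^u$ be a unit vector, and put $e=Ae'/\|Ae'\|$. Choose $1+re+b_j\in K_j$ with $b_j\in H^s$ and $\|b_j\|\le r$. Write the image of these points under $G$ as $1+a+b$, with $a\in H^u$ and $b\in H^s$. The error in \eqref{eq:taylor} is at most $\gamma r$. Hence $\|b\|\le(1-2\gamma)r+\gamma r\le r$, so that $a\in K'$, and
\[
\langle e',a\rangle\ge r\langle e',Ae\rangle-\gamma r=r\|Ae'\|-\gamma r\ge(1+\gamma)r .
\]
The support function of $K'$ is therefore at least $(1+\gamma)r$ in every direction. Thus $K'$ contains the ball of that radius in $H^u$.
\end{proof}

\section{Proof of Theorem \ref{thm:as} (almost sure badness) via a Lyapunov function}\label{sec:as}

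Along a neutral direction the errors in \eqref{eq:taylor} can accumulate, so we give up the analysis near $1$. Instead we find a boundary message in $C_t$ whose influence survives on average over $\eta$.

Let $p=(d+1)/d$. In this section $\|\cdot\|_p$ and $\|\cdot\|_{d+1}$ refer to the measure $\pi$. Put
\[
B(u)=\frac{\|Mu\|_{d+1}}{\|u\|_p},\qquad \beta(u',u)=\frac{\langle u',Mu\rangle}{\|u'\|_p\|u\|_p}.
\]
Both $(Ql)^{d+1}$ and $l^p$ are proportional to $\pi$. Hence, under $v\propto lu$, the function $B$ is a constant multiple of the ratio in Theorem \ref{thm:as}. Note that $B(1)=1$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\beta(u',u)\le B(u)\quad\text{for }u,u'\in\X,\qquad\text{with equality exactly when }u'=f(u).
\end{equation}

For $N\ge1$ and $m_0\in\X$ define random messages $X_n$ at a vertex $x\neq o$ as follows. Place $m_0$ at all descendants of $x$ at distance $nN$, and apply the maps $G_t^{[\eta_y]}$ up to and including $x$, where $(\omega,\eta)$ has the two-layer law. In particular $X_0=m_0$.

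\begin{proposition}\label{prop:trap}
Suppose that $1$ is not a local maximum of $B$. Then there are $N$ and a compact set $W\subset\{B>1\}$ with the following property. For every $\delta>0$ and all sufficiently large $t$, there is $m_0\in C_t$ such that
\[
\E X_n\in W\quad\text{and}\quad\E\|X_n-\E X_n\|^2\le\delta^2\qquad\text{for all }n .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:as}]
If $R(u,\dots,u)=1$, then $Mu=1$ and so $B(u)\le1$. Hence $\|R(u,\dots,u)-1\|\ge2\kappa$ on $W$ for some $\kappa>0$. Since $R$ is Lipschitz, Proposition \ref{prop:trap} with a small $\delta$ gives, for all large $t$,
\[
\big\|\E R^\eta_{nN+1}(m_0,\dots,m_0)-1\big\|\ge\kappa\qquad\text{for all }n .
\]
On the other hand, $R_n^\eta(1,\dots,1)$ is the conditional density of $\omega_o$ given $\eta_{\Lambda_n\setminus o}$, so its expectation is $1$. Both $m_0$ and $1$ lie in $C_t$. By Lemma \ref{lem:hull} c) and bounded convergence, $\osc_n^t$ cannot tend to zero almost surely.

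The bad set therefore has positive measure, and it is invariant under tree automorphisms. Since $M$ is positive, cylinder events with distant supports are asymptotically independent under $\mu^l_t$. Invariant events are thus trivial, and the bad set has measure one. (A zero-one law of this kind is also used in \cite{BKK}.)

It remains to check a) and b). Let $Av=\alpha v$ with $\|v\|=1$. Then
\[
\|1+sv\|_p=1+\frac{s^2}{2d}-\frac{d-1}{6d^2}\pi(v^3)s^3+O(s^4).
\]
If $|\alpha|>1$, this gives $\beta(1+s\operatorname{sgn}(\alpha)v,1+sv)=1+(|\alpha|-1)s^2/d+O(s^3)$. If $\alpha=1$, it gives $\beta(1+sv,1+sv)=1+\frac{d-1}{3d^2}\pi(v^3)s^3+O(s^4)$. In cases a) and b), \eqref{eq:holder} therefore yields $B(1+sv)>1$ for suitable arbitrarily small $s$.
\end{proof}

The rest of this section proves Proposition \ref{prop:trap}.

\subsection{Maxima of the Lyapunov function}

Since $\beta$ is symmetric, \eqref{eq:holder} gives the monotonicity of \cite{Boyd}:
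\begin{equation}\label{eq:lyap}
B(f(u))\ge\beta(u,f(u))=B(u),\qquad\text{with equality exactly when }f^2(u)=u .
\end{equation}
If $f^2(u)=u$, then both partial derivatives of $\beta$ vanish at $(f(u),u)$, so $u$ is a critical point of $B$. On the interior of $\X$ the function $B$ is smooth and semialgebraic. Its set of critical values is semialgebraic by the Tarski--Seidenberg theorem \cite{BCR}, and Lebesgue-null by Sard's theorem. Hence \emph{$B$ has finitely many critical values}.

Let $m$ maximize $B$ on $C_t$. Since $f(m)\in C_t$, \eqref{eq:lyap} gives $f^2(m)=m$. By Lemma \ref{lem:hull} b), $m$ is an interior point of $C_t$, and hence a local maximum of $B$ on $\X$. The numbers $\max_{C_t}B$ are thus critical values, and they are non-increasing in $t$. So they equal a constant $b_*$ for all $t\ge t_0$, say. Under the hypothesis of Proposition \ref{prop:trap} we have $b_*>1$, because $1$ is an interior point of $C_{t_0}$. Put
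\[
C=C_{t_0},\qquad\mathcal M=\{u\in C:B(u)=b_*\}.
\]
Then $\mathcal M\cap C_t\ne\emptyset$ for all $t\ge t_0$.

Let $F_N:\X^{d^N}\to\X$ be the depth-$N$ tree composition of $F$, and put $\psi_{N,m}(u)=F_N(u,m,\dots,m)$. By symmetry, the position of $u$ among the arguments does not matter.

\begin{lemma}[Influence of one leaf]\label{lem:leaf}
There is $c_*$ such that $\sup_{\X}\|D\psi_{N,m}\|\le c_*d^{-N}$ for all $m\in\mathcal M$ and all even $N$.
\end{lemma}

\begin{proof}
Let $m'=f(m)$. Define the Markov operator $M_mb=M(mb)/Mm$ and the probability vector $\pi_m\propto\pi m^p$, and likewise for $m'$. Since $m'\propto(Mm)^d$ and $m\propto(Mm')^d$, the probability measure $\nu(i,j)\propto m'(i)\pi(i)M(i,j)m(j)$ has marginals $\pi_{m'}$ and $\pi_m$. Its two conditional expectation operators are $M_m$ and $M_{m'}$.

By \eqref{eq:holder}, $(m',m)$ is a local maximum of $\beta$. If $a$ and $b$ have mean zero and variance one under $\pi_{m'}$ and $\pi_m$ respectively, then
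\[
\frac{\beta\big(m'(1+sa),m(1+sb)\big)}{\beta(m',m)}=1+s^2\Big(\nu(a\otimes b)-\frac1d\Big)+O(s^3).
\]
Hence $|\nu(a\otimes b)|\le1/d$. So $M_m$ and $M_{m'}$, acting between $L^2(\pi_m)$ and $L^2(\pi_{m'})$, preserve means and multiply standard deviations by at most $1/d$.

We have $F(u,m,\dots,m)=[m'M_m(u/m)]$. Iterating this identity gives
\[
\psi_{N,m}(u)=\big[m\,(M_{m'}M_m)^{N/2}(u/m)\big]=\Big[m\Big(1+\frac{E_Nu}{\pi_m(u/m)}\Big)\Big],
\]
where $E_N$ is linear and has norm $O(d^{-N})$, uniformly in $m$. The entries of $m$ are uniformly bounded above and below, and so is $\pi_m(u/m)$ on $\X$. The expression in large round brackets is nonnegative with $\pi_m$-mean one, so the final normalization is also bounded below. Differentiating gives the claim.
\end{proof}

\subsection{Concentration and trapping of the random messages}

\begin{proof}[Proof of Proposition \ref{prop:trap}]
Write $\E_i$ for the expectation given $\omega_x=i$, and put $\|Z\|_*=\max_i(\E_i\|Z\|^2)^{1/2}$. Let $\hat\pi_N$ be the empirical distribution of $\omega$ on the $d^N$ descendants of $x$ at distance $N$. Then
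\[
\kappa_N:=\max_i\Big(\E_i\Big(\sum_k|\hat\pi_N(k)-\pi(k)|\Big)^2\Big)^{1/2}\longrightarrow0 .
\]
Indeed, for two such descendants $y,z$, the expectation of $(1_k(\omega_y)-\pi(k))(1_k(\omega_z)-\pi(k))$ is exponentially small in their distance to their last common ancestor.

Fix an even $N$ with $4c_*(d^{-N/2}+\kappa_N)\le\frac12$. Choose a non-critical value $b\in(1,b_*)$ and put $W=\{u\in C:B(u)\ge b\}$. By Lemma \ref{lem:leaf} and compactness, we may take $b$ so close to $b_*$ that $\psi_{N,m}$ is $2c_*d^{-N}$-Lipschitz for all $m\in W$. Since $b$ is not critical, \eqref{eq:lyap} gives $B\circ f^N>b$ on $W$. Hence there is $\rho>0$ such that every point of $C$ within distance $\rho$ of $f^N(W)$ lies in $W$.

Let $t\ge t_0$ and $m_0\in\mathcal M\cap C_t$. Put $m_n=\E X_n$ and $\delta_n=\|X_n-m_n\|_*$. By Lemma \ref{lem:hull} a), $m_n\in C$. We claim that there is $c_N\ge1$, independent of $t$ and $n$, such that $m_n\in W$ implies
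\begin{equation}\label{eq:step}
\delta_{n+1}\le\tfrac12\delta_n+c_N(\delta_n^2+\eps),\qquad\|m_{n+1}-f^N(m_n)\|\le c_N(\delta_n+\eps).
\end{equation}

Let $Y_y$ be the messages at distance $N$ below $x$ in the construction of $X_{n+1}$. Given $\omega_x$ and the spins $\omega_y$, they are independent, and $Y_y$ has the law of $X_n$ conditioned on the top spin being $\omega_y$. Replacing $G_t^{[k]}$ by $F$ in the top $N$ levels gives $X_{n+1}=F_N((Y_y)_y)+O_N(\eps)$. This proves the second bound in \eqref{eq:step}.

For the first bound put $\chi=\psi_{N,m_n}-f^N(m_n)$, so that $\chi(m_n)=0$. Changing one argument at a time and bounding the mixed second derivatives of $F_N$, we get
\[
F_N((Y_y)_y)=f^N(m_n)+\sum_y\chi(Y_y)+O_N\Big(\sum_{y\ne z}\|Y_y-m_n\|\,\|Y_z-m_n\|\Big).
\]
By conditional independence, the last term has $\|\cdot\|_*$-norm $O_N(\delta_n^2)$. Put $g(i)=d^N\E_i\chi(X_n)$, so that $\|g(i)\|\le2c_*\delta_n$. Then
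\[
\sum_y\chi(Y_y)-\pi(g)=\sum_y\big(\chi(Y_y)-d^{-N}g(\omega_y)\big)+\big(\hat\pi_N(g)-\pi(g)\big).
\]
The sum on the right has conditionally independent centered terms, so its norm is at most $2c_*d^{-N/2}\delta_n$. The other term has norm at most $2c_*\kappa_N\delta_n$. Thus $X_{n+1}$ is within $\frac14\delta_n+O_N(\delta_n^2+\eps)$ of the deterministic vector $f^N(m_n)+\pi(g)$ in the norm $\|\cdot\|_*$. The same then holds for its mean $m_{n+1}$, and \eqref{eq:step} follows.

We may assume $c_N\delta\le\min\{\frac14,\frac\rho2\}$. Let $t$ be so large that $c_N\eps\le\delta/4$. Starting from $m_0\in W$ and $\delta_0=0$, induction with \eqref{eq:step} gives $m_n\in W$ and $\delta_n\le\delta$ for all $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:iff} (sharpness of recovery): Steering a neutral fixed point}\label{sec:crit}

When $\|A\|=1$, we choose the conditioning so that the messages stay at points, at distance of order $\eps$ from $1$, where the recursion expands.

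A \emph{pattern} $\zeta$ of depth $N$ assigns spin values to the levels $0,\dots,N-1$ of a rooted $d$-ary tree. Let $g_\zeta:C_t\to C_t$ be the map obtained by placing the same message at all vertices of level $N$ and applying the maps $G_t^{[\zeta_x]}$. Put $D_0=1$ and
\[
D_n=\max_{\zeta_1,\dots,\zeta_n}\ \max_{C_t}\|D(g_{\zeta_n}\circ\dots\circ g_{\zeta_1})\|,\qquad\Gamma(t,N)=\lim_{n\to\infty}D_n^{1/n}.
\]
The limit exists by submultiplicativity.

\begin{lemma}\label{lem:growth}
If $\Gamma(t,N)>1$ for some $N$, then $\mu^l_t$ has a bad configuration.
\end{lemma}

\begin{proposition}\label{prop:steer}
If $\|A\|=1$ and $l$ is not Ising-critical, there is $N$ such that $\Gamma(t,N)>1$ for all sufficiently large $t$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
We recall the argument of \cite{BKS} for a) $\Rightarrow$ b). On the ball of radius $r$ around $1$, each partial derivative of $G_t^{[k]}$ is $A/d+O(r+\eps)$. Let $\|A\|<1$, and take first $r$ and then $\eps$ small. Then all $G_t^{[k]}$ preserve this ball by \eqref{eq:taylor}, and they contract the maximum distance between their arguments by a fixed factor. So all messages lie in the ball, and $\osc_n^t\to0$ uniformly.

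The implication b) $\Rightarrow$ c) is trivial. Suppose that a) fails. Then there are bad configurations at all large times, by Theorem \ref{thm:as} if $\|A\|>1$, and by Proposition \ref{prop:steer} and Lemma \ref{lem:growth} if $\|A\|=1$. So c) fails.
\end{proof}

\subsection{From exponential growth to a bad configuration}

\begin{proof}[Proof of Lemma \ref{lem:growth}]
Constants in this proof may depend on $t$ and $N$, but not on $n$. Choose $1<\Gamma_-<\Gamma(t,N)<\Gamma_+<\Gamma_-^2$. Then $D_j\le c\Gamma_+^j$ for all $j$. Since $D_n\Gamma_-^{-n}\to\infty$, there are infinitely many $n$ with $D_j\le\Gamma_-^{j-n}D_n$ for all $j\le n$. For such $n$, the chain rule bounds the second derivative of every $n$-fold composition on $C_t$ by
\[
c'\sum_{j=0}^{n-1}D_{n-1-j}D_j^2\le c''D_n^2 .
\]

Choose a composition $g$ and $u\in C_t$ with $\|Dg(u)\|=D_n$. The set $C_t$ contains a closed ball of some radius $r>0$. Comparing antipodal points of this ball, we find $u'\in C_t$ with $\|Dg(u)(u'-u)\|\ge rD_n$. For $s\in[0,1]$ the point $u+s(u'-u)$ lies in $C_t$, and
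\[
\|g(u+s(u'-u))-g(u)\|\ge srD_n-\tilde c s^2D_n^2 .
\]
For large $n$ we may take $s=r/(2\tilde cD_n)$, and the right-hand side becomes $r^2/(4\tilde c)$.

The composition $g$ describes a configuration on the first $nN$ levels of a $d$-ary tree. Identify the top vertex of this tree with $o$, and its branches with $d$ of the branches at $o$. In the remaining branch fix any spins and any boundary messages from $C_t$, and let $u_*$ be the resulting message. For the configuration $\eta$ so obtained, the output at the root is $[g(\cdot)\,e^{-\eps1_{\eta_o}}Mu_*]$. This is a bi-Lipschitz function of $g(\cdot)$, uniformly in $u_*$.

By Lemma \ref{lem:hull} c) there is therefore $\kappa>0$ such that $\{\eta:\osc^t_n(\eta)\ge\kappa\}\neq\emptyset$ for infinitely many $n$. These sets are compact and decreasing, and any point in their intersection is bad.
\end{proof}

\subsection{Patterns that produce expansion}

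\begin{proof}[Proof of Proposition \ref{prop:steer}]
Write $h^\circ=h-\pi(h)$ and $e_k=(1_k)^\circ$. We use the coordinate $h=(\log u)^\circ\in H$. It is a smooth chart near the compact set $C_t$, so it does not change $\Gamma$. In this chart
\[
G_t^{[k]}(h_1,\dots,h_d)=\eps e_k+\frac1d\sum_j\phi(h_j),\qquad\phi(h)=d\,(\log Me^h)^\circ .
\]
We have $\phi(0)=0$ and $D\phi(h)=A+A'(h)+O(\|h\|^2)$, where $A'(h)v=d\,(M(hv)-Mh\,Mv)^\circ$. For $v,w\in H$, reversibility gives
\begin{equation}\label{eq:Aprime}
\langle w,A'(h)v\rangle=\pi(h\,v\,Aw)-\pi(Mh\;w\,Av).
\end{equation}
The $e_k$ span $H$ and sum to zero. Hence their convex hull contains the closed ball of some radius $2r>0$ around $0$. Also, there is $c_1$ such that, for every $n$, each point of this hull is within $c_1/n$ of an average of $n$ of the $e_k$, repetitions allowed.

\emph{Step 1: a target of period two.} Let $\Pi$ be the orthogonal projection onto $H^c=\ker(A^2-I)$. There is $v_*\in H^c$ such that $v_*^2$ is not constant. If $\dim H^c=1$, this is the hypothesis. Otherwise some nonzero element of $H^c$ vanishes at a point. For $s>0$ put
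\[
z^{(0)}=s(I-M^2)^{-1}(v_*^2)^\circ,\qquad z^{(1)}=Mz^{(0)},\qquad z^{(j+2)}=z^{(j)},
\]
where the inverse is taken on $H$. Fix $s$ so small that $\|z^{(0)}\|\le1$ and $\|z^{(j)}-Az^{(j+1)}\|\le r$ for all $j$. Define
\[
\Sigma=\Pi\big(A'(z^{(1)})A+AA'(z^{(0)})\big)\Pi .
\]
For $v,w\in H^c$, \eqref{eq:Aprime} gives
\[
\langle w,\Sigma v\rangle=\pi\big((z^{(0)}-Mz^{(1)})\,vw\big)+\pi\big((z^{(1)}-Mz^{(0)})\,Av\,Aw\big)=s\,\pi\big((v_*^2)^\circ vw\big).
\]
So $\Sigma$ is self-adjoint and $\langle v_*,\Sigma v_*\rangle=s\Var_\pi(v_*^2)>0$. Let $\lambda_1>0$ be its largest eigenvalue and $H^1\subset H^c$ the corresponding eigenspace. Let $\lambda_2\in[0,\lambda_1)$ be an upper bound for its other eigenvalues.

\emph{Step 2: steering the level averages.} Put $r_1=2c_1+1$ and $N_0=\lceil r_1/r\rceil$, and let $N>N_0$ be even. Consider an input $h=\eps z$ with $\|z-z^{(0)}\|\le r_1$. For $0\le j\le N$ put
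\[
y_j=z^{(j)}+\Big(1-\frac{N-j}{N_0}\Big)_+A^{N-j}(z-z^{(0)}).
\]
Then $y_N=z$ and $y_0=z^{(0)}$. Since $\|A\|=1$, we have $\|y_j-Ay_{j+1}\|\le r+r_1/N_0\le2r$. We can therefore choose a pattern $\zeta=\zeta(z)$ such that, for each $j<N$, the average of $e_{\zeta_x}$ over level $j$ is within $c_1d^{-j}$ of $y_j-Ay_{j+1}$.

The messages produced by this pattern are $h_x=\eps z_x+O_N(\eps^2)$, uniformly in $z$. Here $z_x=z$ on level $N$, and on the other levels $z_x=e_{\zeta_x}+\frac1d\sum_yAz_y$, summed over the children of $x$. Let $\bar z_j$ be the average of $z_x$ over level $j$. Then $\|\bar z_j-y_j\|\le\sum_{i\ge j}c_1d^{-i}\le2c_1d^{-j}$, and consequently
\begin{equation}\label{eq:avg}
\|\bar z_0-z^{(0)}\|\le2c_1,\qquad\sum_{j=1}^N\|\bar z_j-z^{(j)}\|\le N_0r_1+2c_1 .
\end{equation}
For small $\eps$, the first bound gives $g_\zeta(\eps z)=\eps z'$ with $\|z'-z^{(0)}\|\le r_1$. The construction can thus be repeated indefinitely, starting from $z=0$, which corresponds to $1\in C_t$.

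\emph{Step 3: the derivative.} The Jacobian $J=Dg_\zeta(\eps z)$ is the average of $D\phi(h_{x_1})\cdots D\phi(h_{x_N})$ over the descending paths with $x_j$ on level $j$. Hence
\[
J=A^N+\eps\sum_{j=1}^NA^{j-1}A'(\bar z_j)A^{N-j}+O_N(\eps^2).
\]
By \eqref{eq:avg}, replacing $\bar z_j$ by $z^{(j)}$ changes the sum by an amount bounded independently of $N$. Inserting $\Pi$ on both sides also causes a bounded change, since $\|A^n(I-\Pi)\|$ decays geometrically. After these two changes the sum equals $\frac N2\Sigma$. So there is $c_2>0$, \emph{independent of $N$}, such that for all $\eps$ below a threshold depending on $N$,
\[
\|J-J_0\|\le c_2\eps,\qquad J_0=A^N+\tfrac12\eps N\Sigma .
\]

Fix $N$ with $N(\lambda_1-\lambda_2)\ge8c_2$, and put $s_i=1+\frac12\eps N\lambda_i$. The self-adjoint map $J_0$ is multiplication by $s_1$ on $H^1$. For small $\eps$, it has norm at most $s_2$ on the orthogonal complement of $H^1$. Decompose $v=v_1+v_2$ accordingly, and suppose $\|v_2\|\le\|v_1\|$. Then
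\[
\|(Jv)_1\|\ge(s_1-2c_2\eps)\|v_1\|\ge(s_2+2c_2\eps)\|v_1\|\ge\|(Jv)_2\| .
\]
All Jacobians along the orbit of Step 2 thus preserve the cone $\|v_2\|\le\|v_1\|$, and on it they multiply $\|v_1\|$ by at least $1+2c_2\eps$. Hence $\Gamma(t,N)\ge1+2c_2\eps$.
\end{proof}

\section*{Appendix A: A good configuration for an unstable fixed point}

The example sits at a saddle-node which is unstable in a transverse direction. A constant conditioning removes the saddle-node and leaves a single attractor.

\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $d=3$ and $S=\{(\pm1,0),(0,\pm1)\}$, and put $k_*=(1,0)$. For small $\delta>0$ and $a$ near $14$, let $\varrho=1+a\delta^31_{k_*}$ and
\[
Q(i,j)=(\varrho(i)\varrho(j))^{1/4}(1+\theta_1i_1j_1+\theta_2i_2j_2),\qquad\theta_1=\tfrac23\big(1+\tfrac72\delta^2\big),\quad\theta_2=\tfrac23(1+2\delta^2).
\]
Describe a message $u$ by the point $W=(X,Y)$ for which $Q(lu)(i)\propto\varrho(i)^{1/4}(1+\delta Xi_1+\delta Yi_2)$. Put $U_\pm=\prod_{j=1}^3(1\pm\delta X_j)$, $V_\pm=\prod_{j=1}^3(1\pm\delta Y_j)$ and $Z=(1+a\delta^3)U_++U_-+V_++V_-$. The recursion $F$ becomes the map $\Phi_a(W_1,W_2,W_3)=W'=(X',Y')$ given by
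\[
\delta X'=\theta_1\frac{(1+a\delta^3)U_+-U_-}Z,\qquad\delta Y'=\theta_2\frac{V_+-V_-}Z .
\]
The map $G_t^{[k]}$ is obtained by multiplying the term of state $k$ by $e^\eps$. In particular, $G_t^{[k_*]}$ simply increases $a$.

Write a bar for the average over $j$, and $E_2,E_3$ for the elementary symmetric polynomials in three variables. On bounded sets, with first derivatives included,
\begin{align*}
X'&=\bar X+\delta^2\Big(\tfrac72\bar X+\tfrac13E_3(X)+\tfrac a6-\tfrac12\bar X\big(E_2(X)+E_2(Y)\big)\Big)+O(\delta^3),\\
Y'&=\big(\bar Y+\tfrac13\delta^2E_3(Y)\big)\Big(1+\delta^2\big(2-\tfrac12E_2(X)-\tfrac12E_2(Y)\big)+O(\delta^3)\Big).
\end{align*}
Let $g_a(X)$ be the value of $X'$ when all $W_j=(X,0)$. It is strictly increasing in $a$, and $g_a(X)=X+\delta^2(\frac76(3X-X^3)+\frac a6)+O(\delta^3)$. Hence there is $a_0=14+O(\delta)$ with $\min_{[-4,0]}(g_{a_0}(X)-X)=0$. The minimum is attained at some $X_0=-1+o(1)$.

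We take the model with $a=a_0$ and the boundary law $l(i)\propto\varrho(i)^{3/4}(1+\delta X_0i_1)^3$, which corresponds to the fixed point $(X_0,0)$. For $a=14+O(\delta)$ we have $\Phi_a(W,W,W)=W+\delta^2\mathcal V(W)+O(\delta^3)$, where
\[
\mathcal V(X,Y)=\Big(\tfrac76(X+1)^2(2-X)-\tfrac32XY^2,\ \ Y\big(2-\tfrac32X^2-\tfrac76Y^2\big)\Big).
\]
By the symmetry $Y\mapsto-Y$, the Jacobian of the homogeneous map at $(X_0,0)$ is diagonal. Its entries are $1$ and $1+\frac12\delta^2+o(\delta^2)$. Since $f$ factors through $W$, the third eigenvalue of $Df(l)$ is $0$. In what follows $\delta$ is small and $a\in[a_0,a_0+\delta]$.

\emph{Step 1: a trapping ellipse.} Let $\ell(W)=X^2+4Y^2$ and $\mathcal E=\{\ell\le9\}$. On $\partial\mathcal E$,
\[
\tfrac12\nabla\ell\cdot\mathcal V=\tfrac76X(X+1)^2(2-X)-(9-X^2)\big(\tfrac58+\tfrac{19}{12}X^2\big)<0 .
\]
This is clear for $X\notin[0,2]$. For $X\in[0,2]$ the first term is at most $\frac{14}3X$, and the subtracted term exceeds $9X$.

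Suppose that $W_j\in\mathcal E$ and $\ell(W')\ge9$. Then $\ell(\bar W)\ge9-O(\delta^2)$, and so $\frac13\sum_j\ell(W_j-\bar W)=\frac13\sum_j\ell(W_j)-\ell(\bar W)=O(\delta^2)$. Thus $W_j=\bar W+O(\delta)$, which gives $\ell(W')=\ell(\bar W)+\delta^2(\nabla\ell\cdot\mathcal V)(\bar W)+O(\delta^3)<9$. This is a contradiction. Hence $\Phi_a$ maps $\mathcal E^3$ into the interior of $\mathcal E$.

\emph{Step 2: passing the saddle-node.} Let $a>a_0$, and put $K_0=\mathcal E$ and $K_{n+1}=\Phi_a(K_n^3)$. These compact sets decrease to a set $K$ with $K=\Phi_a(K^3)$. Let $c=\min_K(X-\delta Y^2)\in[-4,3]$, attained at $W'=\Phi_a(W_1,W_2,W_3)$ with $W_j\in K$. Put $\Var Y=\overline{Y^2}-\bar Y^2$.

We have $X_j\ge c+\delta Y_j^2$ and $\partial X'/\partial X_j=\frac13+O(\delta^2)$. If all $X_j$ are replaced by $c$, the exact formula gives $X'=g_a(c)-\delta^2E_2(Y)(\frac c2+O(\delta^2))$. Moreover $E_2(Y)=3\bar Y^2-\frac32\Var Y$ and $Y'^2=\bar Y^2+O(\delta^2)\overline{Y^2}$. Combining these facts,
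\[
c=X'-\delta Y'^2\ge g_a(c)+\big(\delta-O(\delta^2)\big)\Var Y-\delta^2\big(\tfrac32c+O(\delta)\big)\bar Y^2 .
\]
If $c\le-\frac12$, the right-hand side is at least $g_a(c)>g_{a_0}(c)\ge c$, which is impossible. If $-\frac12\le c\le\frac65$, then $\bar Y^2\le\frac94$ gives
\[
\tfrac76(c+1)^2(2-c)-\tfrac{27}8c_+\le O(\delta).
\]
The left-hand side is positive on $[-\frac12,0]$. On $[0,\frac65]$ it is concave and positive at both ends. So this case is impossible too, and $X>\frac65$ on $K$.

\emph{Step 3: $K$ is a point.} Let $Y_*=\max_K|Y|$. The function $Y'$ is odd in $(Y_j)_j$ and increasing in each $Y_j$. Hence $Y_*\le Y_*(1+\delta^2(2-\frac{54}{25})+O(\delta^3))$, which forces $Y_*=0$. Let $X_-\le X_+$ be the extreme values of $X$ on $K$. Monotonicity gives $g_a(X_-)\le X_-$ and $g_a(X_+)\ge X_+$. Since $g_a'<1$ on $[\frac65,3]$, we get $X_-=X_+$.

Now fix $\delta$ and let $t$ be large. By Step 1 and continuity, all $G_t^{[k]}$ map $\mathcal E^3$ into $\mathcal E$, so all messages lie in $\mathcal E$. Also $G_t^{[k_*]}=\Phi_a$ for some $a\in(a_0,a_0+\delta]$. For $\eta\equiv k_*$ and any conditioning outside $\Lambda_n$, the messages on $L_1$ lie in $K_{n-1}$, whose diameter tends to zero. The output of $R$ is a continuous function of their coordinates $W$. So $\eta$ is good by \eqref{eq:root}.
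\end{proof}

\section*{Appendix B: Ising-critical fixed points}

\begin{proof}[Proof of Proposition \ref{prop:ic}]
a) This is the usual contraction argument for the Ising model. As $M$ has rank two, $Mu=1+\lambda\pi(uv)v$ with $|\lambda|=1/d$. Describe a message by $h=\artanh\pi(uv)$. Then $G_t^{[k]}$ takes the form $c_{k,t}+\sum_j\vartheta(h_j)$, where $\vartheta(h)=\artanh(\lambda\tanh h)$. The function $|\vartheta'|$ is even, equals $1/d$ at $0$, and is strictly decreasing in $|h|$. If each input ranges over an interval of length $D>0$, the output therefore ranges over an interval of length at most $2d|\vartheta(D/2)|<D$. The iterates of this bound tend to zero. Since $h$ is bounded on $C_t$ and $R$ depends only on the values of $h$, we get $\osc_n^t\to0$ uniformly.

b) Let $d=2$, $\pi=(\frac12,\frac14,\frac14)$, $v=(1,-1,-1)$ and $w=(0,1,-1)$. Put
\[
Q(i,j)=(\pi_i\pi_j)^{1/3}\big(1-\tfrac12v_iv_j-\tfrac14w_iw_j\big),\qquad l\propto\pi^{2/3}.
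\]
Then $f(l)=l$ and $M(i,j)=\pi_j(1-\frac12v_iv_j-\frac14w_iw_j)$. So $Av=-v$ and $Aw=-\frac14w$, and $l$ is Ising-critical.

Recall that $e_k=1_k-\pi(k)$. Here $e_1=\frac12v$ and $e_{2,3}=-\frac14v\pm\frac12w$. By the implicit function theorem, $g(u)=G_t^{[2]}(u,u)$ has a fixed point $u=1+\eps(I-A)^{-1}e_2+O(\eps^2)$, where
\[
(I-A)^{-1}e_2=-\tfrac18v+\tfrac25w=\tfrac16e_1+\tfrac{49}{60}e_2+\tfrac1{60}e_3 .
\]
The set $C_t$ contains the points $[e^{\eps1_k}]=1+\eps e_k+O(\eps^2)$. Hence $u\in C_t$ for small $\eps$.

In logarithmic coordinates, $Dg(u)$ is $2M_u$ acting modulo constants, where $M_ub=M(ub)/Mu$. The kernel $M_u$ is reversible, with edge measure $\nu(i,j)\propto u_i\pi_iM(i,j)u_j$. Write $u=1+\alpha_1v+\alpha_2w$. Under $\nu$, the sign pairs $++$, $+-$ and $--$ of $(v_i,v_j)$ have weights proportional to
\[
(1+\alpha_1)^2,\qquad3(1-\alpha_1^2),\qquad(1-\alpha_1)^2-\tfrac12\alpha_2^2 .
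\]
The correlation of $v_i$ and $v_j$ is therefore
\[
\nu(+|+)+\nu(-|-)-1=-\tfrac12+\tfrac38\alpha_1^2-\tfrac3{32}\alpha_2^2+O(\eps^3)=-\tfrac12+\big(\tfrac3{512}-\tfrac3{200}\big)\eps^2+O(\eps^3).
\]
This is less than $-\frac12$ for small $\eps$. By the Rayleigh principle, $2M_u$ has an eigenvalue below $-1$. Thus $\Gamma(t,1)>1$, and Lemma \ref{lem:growth} applies.
\end{proof}

\section*{Appendix C: Application to the Potts model}

\begin{proof}[Proof of Corollary \ref{cor:potts}]
Since $Q$ is positive definite, all eigenvalues of $A$ are positive.

For the constant fixed point, $A$ is multiplication by $d(\theta-1)/(q+\theta-1)$. This equals one only at $\theta=1+q/(d-1)$. There Theorem \ref{thm:as} b) applies with $v=1_1-1/q$, because $q\ge3$. For larger $\theta$, Theorem \ref{thm:total} applies.

Let $l$ be non-constant. Its entries are fixed points of a strictly convex function $x\mapsto c(1+(\theta-1)x)^d$. So they take two values $a>b$, and the slope of this function is above one at $a$ and below one at $b$. Let $m$ entries equal $a$. We have
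\[
M(i,j)=\frac{l_j+(\theta-1)l_i\delta_{ij}}{1+(\theta-1)l_i}.
\]
Hence the functions with sum zero supported on one level set of $l$ are eigenfunctions of $A$, with the corresponding slope as eigenvalue. In particular $\|A\|>1$ if $m\ge2$. The remaining eigenfunction $v\in H$ is constant on the two level sets, and only $v$ can be neutral.

Suppose that $Av=v$ and $\pi(v^3)=0$. Then we may take $v$ to be $\pm1$-valued. On the segment $\{1+v\tanh h:h\in\R\}$, the map $f$ is then $h\mapsto d\artanh(d^{-1}\tanh h)$, whose only fixed point is $0$. But the constant boundary law gives a second fixed point $u\propto1/l$ on this segment, a contradiction. So Theorem \ref{thm:as} covers every $l$ which is not $f$-stable.

Finally, put $y=(a/b)^{1/d}>1$. The fixed point equation reads $h_\theta(y)=y$, where
\[
h_\theta(y)=\frac{(\theta-1+m)y^d+q-m}{my^d+q-m+\theta-1}=y+\frac{(y^d-y)(\theta-\Theta_m(y))}{my^d+q-m+\theta-1},\qquad\Theta_m(y)=1+\frac{(y-1)(my^d+q-m)}{y^d-y}.
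\]
The eigenvalue of $v$ is $h_\theta'(y)$. It equals one only if $\theta$ is a critical value of the non-constant rational function $\Theta_m$ on $(1,\infty)$. There are finitely many such values, and for all other $\theta$ Theorem \ref{thm:total} applies. For $q=3$ and $d=2$ we have $\Theta_m(y)=1+my+(3-m)/y$, and the only such value is $1+2\sqrt2$.
\end{proof}

\end{document}
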